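# A short proof of boundary ε-regularity for degenerate weighted perimeters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasparetto, Paiano and Velichkov proved that the boundary of a flat almost-minimizer of the perimeter with weight $\operatorname{dist}(\cdot,\partial\Omega)^a$ is a $C^{1,\gamma}$ graph up to $\partial\Omega$. We give a short proof from textbook facts, with explicit exponents. The main observation is that the classical density argument still works after an $\varepsilon$-flat set is stretched by the factor $1/\varepsilon$. This replaces the Harnack inequalities and all of the viscosity theory.

## 1. Statement and background

Fix $n\ge2$, $a>0$ and $\alpha,\beta\in(0,1)$, and put $N=n+a$. Constants depending only on these numbers are *universal*. The letters $c,C$ denote positive universal constants.

Given a continuous weight $w\ge0$, let $U=\{w>0\}$. We consider sets $E\subset U$, up to null sets, that have locally finite perimeter in $U$ and for which
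$$P(E;A)=\int_{A\cap\partial^*E}w\,d\mathcal H^{n-1}$$
is locally finite, also near $\partial U$. Here $\partial^*E$ is the reduced boundary in $U$, with outer normal $\nu_E$. Let $\Sigma$ be the set of points of $U$ whose neighbourhoods all meet both $E$ and $U\setminus E$ in positive measure. In the notation of [GPV], $\Sigma=\partial E\cap\Omega$.

An open set $\Omega$ is *$\varkappa$-flat* if $\Omega\cap B_1=B_1\cap\{x_n>g(x')\}$, where $g(0)=0$, $\nabla g(0)=0$ and $[\nabla g]_{C^\alpha(B_1')}\le\varkappa$. Let $d_\Omega=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$ and $w=d_\Omega^a$. A set $E$ is a *$(\vartheta,\beta)$-minimizer* in $B_1$ if
$$P(E;B_r(x))\le(1+\vartheta r^\beta)P(F;B_r(x))\qquad\text{whenever }E\triangle F\Subset B_r(x)\Subset B_1 .$$

We make explicit two conventions needed in [GPV, Theorem 1.3].

* The set $\Sigma$ meets $B_{1/2}$. This excludes, for example, $E=\emptyset$.
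* Near $\overline B_{1/2}$ the weight comes from the graph $\Gamma$ of $g|_{B_1'}$:
$$d_\Omega=\operatorname{dist}(\cdot,\Gamma)\quad\text{in }\Omega\cap B_{2/3}.\tag{W}$$
This is automatic if $\Omega$ agrees with the epigraph of $g$ in $B_{4/3}$.

The appendix, which the proof does not use, treats domains that are arbitrary outside $B_1$. For them the graph conclusion still holds in $B_{1/2}$, and the linear estimate holds in every smaller ball. An example shows that the linear estimate can fail in $B_{1/2}$ itself, so a convention like (W) is necessary.

**Theorem 1.** *Let*
$$\lambda_0=\frac1{n+a+1},\qquad \gamma=\frac{\min(\alpha,\beta)}{n+a+1}.$$
*There are universal $\varepsilon_0,C_0>0$ with the following property. Let $\Omega$ be $\varkappa$-flat and let $E$ be a $(\vartheta,\beta)$-minimizer in $B_1$, with the conventions above. Suppose that, for a unit vector $\nu\perp e_n$ and some $\varepsilon>0$,*
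$$\Sigma\cap B_1\subset\{|x\cdot\nu|\le\varepsilon\},\qquad(\varkappa+\vartheta)^{\lambda_0}\le\varepsilon\le\varepsilon_0 .$$
*Then there is $u\in C^{1,\gamma}(\nu^\perp)$ with $\|u\|_{C^{1,\gamma}}\le C_0\varepsilon$ and*
$$\Sigma\cap B_{1/2}=\{y+u(y)\nu:\ y\in\nu^\perp\}\cap\Omega\cap B_{1/2}.$$

**Previous work.** The unweighted interior theorem is due to De Giorgi [DG] and, for almost-minimizers, Tamanini [T]. Theorem 1, with unspecified exponents, is the main result of [GPV], and I know of no other proof. That proof follows Savin's viscosity method [Sa]. It uses:

* a monotonicity formula, blow-ups and dimension reduction, to obtain the boundary condition;
* an interior Harnack inequality, based on the measure estimate of De Silva–Savin [DS] and a Calderón–Zygmund decomposition;
* a separate boundary Harnack inequality;
* the isoperimetric inequality of [CRS] and the degenerate Schauder theory of [STV].

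The short proof of Allard's theorem in [DGS] requires bounded mean curvature, which almost-minimizers need not have.

**What is new.** The proof below uses none of the ingredients in this list, and it does not use interior regularity of minimal surfaces. Its one new estimate, Lemma 4, bounds the perimeter of a cap of the *stretched* set by the area of its base. That bound gives $L^1$ compactness of the stretched sets, and then turns $L^1$ convergence into uniform convergence. Interior and boundary points are handled by the same proposition. The explicit exponents are also new.

Improvement of flatness by compactness goes back to [DG, Sa]. Cutting with a graph, and using the density estimate to beat the minimality deficit, are ideas found in [CC, DS, GPV]. Step 3 of Section 5 is modelled on De Giorgi's local boundedness argument. Perimeter bounds for stretched sets appear in a different setting in [CSV].

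We use the basic calculus of sets of finite perimeter [M, Chapters 12–17], the Sobolev inequality in $BV$, interior smoothness for linear elliptic equations, and Whitney's extension theorem.

## 2. Almost affine weights

Put $B=B_4$. Let $|q|\le1$, and write $q=|q|e$ with $|e|=1$. A Lipschitz function $\rho:B\to\mathbb R$ is *$(q,\omega)$-affine* if
$$\rho(0)=1-|q|,\qquad|\nabla\rho-q|\le\omega\quad\text{a.e.}$$
Rescaled signed distance functions have this form. The case $|q|=1$ describes a ball centred on the boundary, and $q=0$ describes a ball far from it.

In Sections 2–5 we take $w=\rho_+^a$, and write $|V|_w=\int_Vw$ and $P(V)=P(V;B)$. The numbers $\omega$ and $\varepsilon$ are always below a small universal constant. We omit $d\mathcal H^{n-1}$ in surface integrals.

Since $\rho$ is within $4\omega$ of $1-|q|+q\cdot x$,
$$\rho\le5,\qquad\rho_++|q|\ge\tfrac16\quad\text{in }B.\tag{1}$$
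If $\rho<\frac1{12}$ somewhere, then $|q|\ge\frac1{12}$, so $\partial_e\rho\ge c$ throughout $B$. Hence $|\{0<\rho<\tau\}|\le C\tau$ for all $\tau>0$. Summing over dyadic layers gives
$$\int_{\{0<\rho<\tau\}}\rho^{a-1}\le C\tau^a.\tag{2}$$
In particular $w\in W^{1,1}(B)$. For $X$ Lipschitz with compact support in $B$, apply the Gauss–Green formula to $(w-\tau)_+X$ and let $\tau\to0$. This gives
$$\int_V\operatorname{div}(wX)=\int_{\partial^*V}wX\cdot\nu_V.\tag{3}$$
If $V\Subset B$, the support condition on $X$ is unnecessary.

**Lemma 2.** *If $V\subset U$ and $V\Subset B$, then*
$$\int_V\rho^{a-1}\le CP(V),\qquad|V|_w^{1-1/N}\le CP(V).$$

*Proof.* Take $X=(5+e\cdot x)e$. By (1), in $U$ we have
$$\operatorname{div}(wX)\ge\rho^{a-1}(\rho+a|q|-9a\omega)\ge c\rho^{a-1}.$$
So (3) gives the first inequality.

By (3) again, $w\mathbf 1_V$ has total variation at most $P(V)+\int_V|\nabla w|\le CP(V)$. The Sobolev inequality yields $\int_V\rho^{an/(n-1)}\le CP(V)^{n/(n-1)}$. By Hölder's inequality,
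$$\int_V\rho^a\le\Big(\int_V\rho^{a-1}\Big)^{\frac a{N-1}}\Big(\int_V\rho^{\frac{an}{n-1}}\Big)^{\frac{n-1}{N-1}}\le CP(V)^{\frac N{N-1}}.\qquad\square$$

Call $E$ *$\omega$-minimal* if $P(E;B_r(x))\le(1+\omega)P(F;B_r(x))$ whenever $E\triangle F\Subset B_r(x)\Subset B$. Then $U\setminus E$ is $\omega$-minimal too.

**Lemma 3.** *Let $E$ be $\omega$-minimal. Then $P(E)\le C$, and*
$$P(E)\le P(F)+C\omega\qquad\text{whenever }E\triangle F\Subset B.\tag{4}$$
*If $x\in B_3$ and $E$ has positive measure in every ball about $x$, then*
$$|E\cap B_r(x)|_w\ge cr^N\qquad(0<r\le1).\tag{5}$$

*Proof.* Let $m(r)=|E\cap B_r(x)|_w$. Compare $E$ with $E\setminus B_r(x)$ in $B_{r'}(x)$ and let $r'\downarrow r$. For a.e. $r<4-|x|$ this gives $P(E;B_r(x))\le2m'(r)$.

Taking $x=0$ and $r\uparrow4$ gives $P(E)\le C$. Minimality gives $P(E)-P(F)\le\omega P(E)$, so (4) follows. Finally, Lemma 2 gives $m^{1-1/N}\le CP(E\cap B_r(x))\le Cm'$, which integrates to (5). $\square$

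## 3. The cap estimate

Call $E$ *$\varepsilon$-flat in the direction $\nu$* if, in $B$,
$$U\cap\{x\cdot\nu<-\varepsilon\}\subset E\subset\{x\cdot\nu<\varepsilon\}.$$
In this section $E$ is $\omega$-minimal and $\varepsilon$-flat in the direction $\nu$, with $|q\cdot\nu|\le\varepsilon$ and $\omega\le\varepsilon$.

Use coordinates $x=(y,t)\in\mathbb R^{n-1}\times\mathbb R$ in which $\nu=e_t$, and write $\nu_E=(\nu_y,\nu_t)$. Define the stretched objects on $B$ by
$$\tilde E=\{(y,t):(y,\varepsilon t)\in E\},\qquad\tilde\rho(y,t)=\rho(y,\varepsilon t),\qquad\tilde w=\tilde\rho_+^a.$$
Let $\tilde P$ be the perimeter with weight $\tilde w$. The function $\tilde\rho$ is $(q,2\varepsilon)$-affine, so Lemma 2 applies to $\tilde P$.

Let $\phi\ge-2$ be a smooth $L$-Lipschitz function on $\{|y|\le4\}$, with $\phi\ge1$ for $|y|\ge2$. For $h\ge0$ define the stretched cap, its volume, and its unstretched top:
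$$V_h=\tilde E\cap\{t>\phi(y)+h\},\qquad m(h)=|V_h|_{\tilde w},\qquad T_h=\partial^*E\cap\{t>\varepsilon(\phi(y)+h)\}.$$
Flatness gives $V_h\Subset B$. By Fubini's theorem $m$ is Lipschitz, and for a.e. $h$
$$-m'(h)=S(h):=\int(\tilde w\mathbf 1_{\tilde E})(y,\phi(y)+h)\,dy\le C.$$

**Lemma 4.** *For a.e. $h>0$,*
$$\tilde P(V_h)+\frac1{\varepsilon^2}\int_{T_h}w(1-\nu_t)\le C_L\Big(S(h)+\frac\omega{\varepsilon^2}\Big),$$
*where $C_L$ depends only on $n,a,L$.*

*Proof.* Write
$$Q=\tilde P(V_h),\qquad A=\int_{T_h}w,\qquad\mathcal E=\varepsilon^{-2}\int_{T_h}w(1-\nu_t).$$
Let $W=E\cap\{t>\varepsilon(\phi+h)\}$ be the unstretched cap. For a.e. $h$, its reduced boundary consists of the top $T_h$ and a base contained in the graph of $\varepsilon(\phi+h)$. Removing $W$ from $E$ replaces the top by the base. So (4) gives
$$A\le(1+L^2\varepsilon^2)S+C\omega.\tag{6}$$

Apply (3) to $W$ with $X=e_t$. Since $|\partial_t\rho|\le2\varepsilon$, Lemma 2 gives
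$$\int_{T_h}w\nu_t=S+\int_W\partial_tw\ \ge\ S-2a\varepsilon^2\int_{V_h}\tilde\rho^{a-1}\ \ge\ S-C\varepsilon^2Q.$$
Subtracting this from (6),
$$\mathcal E\le L^2S+C\omega\varepsilon^{-2}+CQ.\tag{7}$$

Stretching multiplies the area element of $T_h$ by $|(\nu_y/\varepsilon,\nu_t)|\le1+|\nu_y|/\varepsilon$. Also $|\nu_y|^2\le2(1-\nu_t)$. By the Cauchy–Schwarz inequality,
$$Q\le(1+L)S+A+\sqrt{2A\mathcal E}.\tag{8}$$
Insert (8) in (7), absorb $\mathcal E/2$ by Young's inequality, and use (6). This bounds $\mathcal E$ as claimed. Then (8) bounds $Q$. $\square$

## 4. The linear equation

Let $D_r$ be the ball of radius $r$ about $0$ in $\mathbb R^{n-1}$, and write $y=(y',s)$ with $s\in\mathbb R$. Let either $\ell\equiv1$ or $\ell(y)=s$, and put $D_r^+=D_r\cap\{\ell>0\}$.

**Lemma 5.** *There is a universal $K\ge2$ with the following property. Suppose that $|u|\le1$ and*
$$\int_{D_1^+}u\operatorname{div}(\ell^a\nabla\zeta)=0\qquad\text{for all }\zeta\in C_c^\infty(D_1).\tag{9}$$
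*Then there are $b\in[-1,1]$ and $p\in\mathbb R^{n-1}$, with $|p|\le K$ and $p\cdot\nabla\ell=0$, such that*
$$|u(y)-b-p\cdot y|\le K|y|^2\quad\text{a.e. in }D_1^+.$$

*Proof.* It suffices to prove the estimate in $D_{1/8}^+$. If $\ell\equiv1$, then $u$ is harmonic and this is classical.

Let $\ell=s$. Then $u$ is smooth in $D_1^+$, where $\mathcal Lu:=\Delta u+\frac as\partial_su=0$. Mollification in $y'$ at a small scale preserves $|u|\le1$ and (9) in $D_{3/4}$, and the conclusion passes to limits. So we may assume that all $y'$-derivatives of $u$ are bounded solutions there.

For $|y'|<\frac12$ and $0<s<\frac12$, integrating the equation in $s$ gives
$$s^a\partial_su=f(y')-\int_0^s\sigma^a\Delta_{y'}u(y',\sigma)\,d\sigma$$
for a continuous function $f$. Green's formula on $\{s>\tau\}$, with $\tau\to0$, turns (9) into $\int f(y')\zeta(y',0)\,dy'=0$. Hence $f=0$, and
$$|\partial_su(y',s)|\le s\sup_{0<\sigma<s}|\Delta_{y'}u(y',\sigma)|.\tag{10}$$
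Let $v$ be $u$ or any of its $y'$-derivatives. Then (10) also holds for $v$. So $v$ is Lipschitz up to $s=0$, and $v(y',s)=v(y',0)+O(s^2)$.

Now use Bernstein's method. Let $v_i$ be a first $y'$-derivative of $v$, let $R\in\{\frac12,\frac14\}$, and put $\psi=R^2-|y|^2$. Since $\mathcal L\psi$ is constant,
$$\mathcal L(\psi^2v_i^2)\ge\big(\mathcal L(\psi^2)-8|\nabla\psi|^2\big)v_i^2\ge-Cv_i^2,\qquad\mathcal L(v^2)\ge2v_i^2.$$
For $\tau>0$, the function $H=\psi^2v_i^2+Cv^2+\tau s$ therefore has $\mathcal LH>0$ in $D_R^+$, and $\partial_sH=\tau>0$ on $s=0$. So its maximum lies on $|y|=R$. Letting $\tau\to0$,
$$\sup_{D_{R/2}^+}|v_i|\le C\sup_{D_R^+}|v|.$$

Applying this twice gives $|\nabla_{y'}u|+|\nabla_{y'}^2u|\le C$ in $D_{1/8}^+$. Then (10) gives $|\partial_su|\le Cs$ there. Take $b=u(0)$ and $p=(\nabla_{y'}u(0),0)$. $\square$

## 5. Improvement of flatness

Put $\eta=(17K^2)^{-2}$.

**Proposition 6.** *There is a universal $\delta>0$ with the following property. Let $\rho$ be $(q,\omega)$-affine. Let $E$ be $\omega$-minimal and $\varepsilon$-flat in the direction $\nu$, with $0\in\Sigma$, $0<\varepsilon\le\delta$ and $\omega\le\varepsilon^{N+1}$. Assume one of the following:*

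* **(B)** $|q|\ge1-\delta$ *and* $q\cdot\nu=0$;
* **(I)** $|q|\le\delta$ *and* $|q\cdot\nu|\le\delta\varepsilon$.

*Then $\eta^{-1}E$, as a subset of $\eta^{-1}U$, is $\eta^{1/2}\varepsilon$-flat in a direction $\nu'$ with $|\nu'-\nu|\le K\varepsilon$. In case* (B), *also $q\cdot\nu'=0$.*

*Proof.* Suppose there is a sequence of counterexamples with $\delta\to0$. We omit the index and pass to subsequences freely. We may assume that the same case always occurs. Rotate so that $\nu=e_t$ and, in case (B), $e=e_s$.

Then $\tilde\rho\to\ell$ in $W^{1,\infty}(B)$, where $\ell=s$ in case (B) and $\ell\equiv1$ in case (I). Thus $\tilde w\to\ell_+^a$ uniformly and, by (2), in $W^{1,1}(B)$.

**Step 1. The stretched sets converge to a subgraph.** Let $Z=D_1\times(-\frac32,\frac32)$ and $Z^+=Z\cap\{\ell>0\}$. Use Lemma 4 with a fixed $\phi$ equal to $-2$ on $D_1$, and some $h<\frac12$. This gives
$$\tilde P(\tilde E;Z)\le C,\qquad\int_{\partial^*E\cap\{|y|<1\}}w(1-\nu_t)\le C\varepsilon^2.\tag{11}$$
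By $BV$ compactness, $\mathbf 1_{\tilde E}\to\mathbf 1_G$ a.e. in $Z$, for some $G\subset Z^+$. For $0\le\psi\in C_c^1(Z^+)$, (11) and $\nu_t\ge-(1-\nu_t)$ give
$$\int_{\tilde E}\partial_t\psi=\int_{\partial^*E}\psi(y,t/\varepsilon)\,\nu_t\ge-C_\psi\varepsilon^2.$$
So $\mathbf 1_G$ is nonincreasing in $t$. By flatness, $G=Z^+\cap\{t<u(y)\}$ for a measurable $u$ with $|u|\le1$.

**Step 2. The function $u$ satisfies (9).** It suffices to consider $\zeta\ge0$. In this step constants may depend on $\zeta$. Fix $0\le\chi\in C_c^\infty(-\frac32,\frac32)$ with $\chi=1$ on $[-1,1]$. Consider the diffeomorphism
$$\Phi(x)=x+\tau\zeta(y)\chi(t)\,\xi,\qquad\xi=\pm e_t-18\delta\varepsilon\,e,\qquad\tau=\varepsilon^{3/2}.$$
The small tilt in $\xi$ prevents points from entering $U$. Indeed, $|\partial_t\rho|\le2\delta\varepsilon$ and $\partial_e\rho\ge|q|-\omega$, so
$$\xi\cdot\nabla\rho\le18\delta\varepsilon\big(\tfrac16-|q|\big).$$
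By (1), $\frac16-|q|\le\rho_+(x)$ for every $x\in B$. Therefore
$$w\circ\Phi\le(1+C\tau\delta\varepsilon)\,w\quad\text{in }B.$$
In particular $U\subset\Phi(U)$, and $F=\Phi(E)\cap U$ is a competitor. The area formula gives $P(F)=\int_{\partial^*E}(w\circ\Phi)J$, with tangential Jacobian
$$J=1+\tau\big(\xi\cdot\nabla\zeta-(\xi\cdot\nu_E)(\nu_y\cdot\nabla\zeta)\big)+O(\tau^2)=1\mp\tau\nu_t\,\nu_y\cdot\nabla\zeta+O(\tau\delta\varepsilon+\tau^2).$$
Using (4) with both signs, and $\omega\le\varepsilon^3$, we get
$$\Big|\int_{\partial^*E}w\,\nu_t\,\nu_y\cdot\nabla\zeta\Big|\le C\Big(\delta\varepsilon+\tau+\frac\omega\tau\Big)=o(\varepsilon).$$
By (11), dropping the factor $\nu_t$ costs $O(\varepsilon^2)$. So (3), with $X=\chi(t/\varepsilon)\nabla\zeta(y)$, gives
$$\int_{\tilde E}\chi(t)\operatorname{div}_y(\tilde w\nabla\zeta)=\frac1\varepsilon\int_{\partial^*E}w\,\nu_y\cdot\nabla\zeta\longrightarrow0.$$
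The left side converges to $\int_{D_1^+}\big(u+\int_{-\infty}^0\chi\big)\operatorname{div}(\ell^a\nabla\zeta)$. Since $\int_{D_1^+}\operatorname{div}(\ell^a\nabla\zeta)=0$, this proves (9).

**Step 3. From $L^1$ convergence to a uniform bound.** Take $b,p$ from Lemma 5 and put
$$\phi(y)=b+p\cdot y+K^2|y|^2.$$
Then $\phi\ge u$ a.e. in $D_1^+$, $\phi\ge-\frac54$ everywhere, and $\phi\ge1$ for $|y|\ge1$. For the caps defined by this $\phi$, we have $V_0\subset Z$, so Step 1 gives $m(0)\to0$. Lemmas 2 and 4 give
$$m(h)^{1-1/N}\le C\big(-m'(h)+\varepsilon^{N-1}\big)\qquad\text{for a.e. }h>0.\tag{12}$$

We claim that eventually $m(2\eta^2)=0$. Otherwise $E$ has a density point above the graph of $\varepsilon(\phi+2\eta^2)$. The ball of radius $\varepsilon\eta^2/2$ about this point lies above the graph of $\varepsilon(\phi+\eta^2)$. Stretching divides volumes by $\varepsilon$, so (5) gives $m(\eta^2)\ge c\varepsilon^{N-1}$. Hence, for $0<h<\eta^2$,
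$$\varepsilon^{N-1}\le Cm(h)\le Cm(0)^{1/N}m(h)^{1-1/N}.$$
Since $m(0)\to0$, the last term of (12) can be absorbed. This leaves $(m^{1/N})'\le-c$ on $(0,\eta^2)$. Thus $m(0)^{1/N}\ge c\eta^2$, a contradiction. The claim follows.

The same argument applies to $U\setminus E$ with $t$ reversed. So eventually
$$U\cap\{t<\varepsilon(b+p\cdot y-K^2|y|^2-2\eta^2)\}\subset E\subset\{t<\varepsilon(b+p\cdot y+K^2|y|^2+2\eta^2)\}.$$
Since $0\in\Sigma$, this forces $|b|\le2\eta^2$. For $|y|<4\eta$ we then have
$$|b|+K^2|y|^2+2\eta^2\le17K^2\eta^2=\eta^{3/2}.$$
The conclusion therefore holds with $\nu'=(-\varepsilon p,1)/\sqrt{1+\varepsilon^2|p|^2}$. This contradicts the choice of the sequence. $\square$

## 6. Proof of Theorem 1

Write $x=(y,t)$ with $t=x\cdot\nu$, and let $r_0=\frac1{100}$. We take $\varepsilon_0$ small, and note that $\varkappa\le\varepsilon$.

**Step 1. Rescaling.** Let $d$ be the signed distance from $\Gamma$ in $B_{2/3}$, positive in $\Omega$. Let $\pi(x)$ be a nearest point of $\overline\Gamma$ to $x$. It lies in $\Gamma$, because $|\pi(x)'|\le|x'|+|x_n|+\varkappa<1$. Hence $\nabla d=\nu_\Gamma\circ\pi$ a.e., where the upward unit normal $\nu_\Gamma$ satisfies $[\nu_\Gamma]_{C^\alpha}\le\varkappa$.

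For $z\in\Sigma\cap B_{3/5}$ and $0<r\le r_0$, put
$$e=\nu_\Gamma(\pi(z)),\qquad q=\frac{r\,e}{r+d(z)},\qquad\rho(x)=\frac{d(z+rx)}{r+d(z)},\qquad E_{z,r}=\frac{E-z}r.$$
In $B_{4r}(z)$ we have $|\pi-\pi(z)|\le8(r+d(z))$. Therefore
$$|\nabla\rho-q|\le8\varkappa r\,(r+d(z))^{\alpha-1}\le8\varkappa r^\alpha.$$
So $\rho$ is $(q,\omega(r))$-affine and, by (W), $E_{z,r}$ is $\omega(r)$-minimal, where
$$\omega(r)=8(\varkappa+\vartheta)r^{\min(\alpha,\beta)}\le(2\varepsilon r^\gamma)^{N+1}.\tag{13}$$

**Step 2. Orientation.** The function $\mathbf 1_E$ is locally constant in $\Omega\setminus\Sigma$. Each point of $\Omega\cap B_{2/3}\cap\{\pm t>\varepsilon\}$ is joined, by a short segment in the direction $e_n$, to the convex set $B_1\cap\{x_n>\varkappa,\ \pm t>\varepsilon\}\subset\Omega\setminus\Sigma$. So $\mathbf 1_E$ is constant on each side of the slab in $\Omega\cap B_{2/3}$.

The two constants differ. Otherwise, for $z\in\Sigma\cap B_{1/2}$, either $E_{z,r_0}$ or its complement would lie in $\{|t|\le2\varepsilon/r_0\}$, contradicting (5). After replacing $\nu$ by $-\nu$ if necessary, every $E_{z,r_0}$ is thus $(2\varepsilon/r_0)$-flat in the direction $\nu$.

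**Step 3. Iteration.** Fix $z\in\Sigma\cap B_{3/5}$. Let $r_k=\eta^kr_0$, and let $q_k$ be the corresponding vector $q$. We construct $\nu_k,\mu_k$ such that $E_{z,r_k}$ is $\mu_k$-flat in the direction $\nu_k$.

Since $|e\cdot\nu|\le\varkappa\le\varepsilon$, we can start with a unit vector $\nu_0\perp e$ satisfying $|\nu_0-\nu|\le2\varepsilon$, and $\mu_0=(8+2/r_0)\varepsilon$. Put $\delta'=\delta(1-\eta^\gamma)/K$, and note that $\gamma<\frac12$. There are three consecutive ranges of scales.

1. If $r_k\ge d(z)/\delta$, apply case (B) of Proposition 6. It gives $\nu_{k+1}\perp e$, and we put $\mu_{k+1}=\eta^\gamma\mu_k$.
2. If $\delta'd(z)<r_k<d(z)/\delta$, put $\nu_{k+1}=\nu_k$ and $\mu_{k+1}=\mu_k/\eta$.
3. If $r_k\le\delta'd(z)$, apply case (I) and put $\mu_{k+1}=\eta^\gamma\mu_k$. To check (I), let $i$ be the first index in this range. Then $\nu_i\perp e$ and $|q_k|\le\delta'\eta^{k-i}$, so
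$$|q_k\cdot\nu_k|\le|q_k|\,|\nu_k-\nu_i|\le\delta'\eta^{k-i}\frac{K\mu_i}{1-\eta^\gamma}\le\delta\mu_k.$$

The second range contains a universally bounded number of indices. Hence $\mu_0\eta^{k\gamma}\le\mu_k\le C\mu_0\eta^{k\gamma}$ throughout. With (13), this verifies at each step the remaining hypotheses $\mu_k\le\delta$ and $\omega(r_k)\le\mu_k^{N+1}$.

The vectors $\nu_k$ converge to some $\nu(z)$, with $|\nu_k-\nu(z)|\le C\varepsilon r_k^\gamma$. Write $z=(y_z,t_z)$. Let $\Lambda_z$ be the affine function whose graph is the plane through $z$ normal to $\nu(z)$. Then $|t_z|+|\nabla\Lambda_z|\le C\varepsilon$. For every $r\le r_0$, we have in $\Omega\cap B_r(z)$
$$\{t<\Lambda_z(y)-C\varepsilon r^{1+\gamma}\}\subset E\subset\{t<\Lambda_z(y)+C\varepsilon r^{1+\gamma}\}.\tag{14}$$

**Step 4. The graph.** Let $z,\bar z\in\Sigma\cap B_{3/5}$ and $r=|z-\bar z|$. We claim that
$$|\nabla\Lambda_z-\nabla\Lambda_{\bar z}|\le C\varepsilon r^\gamma,\qquad|\Lambda_z(y_{\bar z})-\Lambda_{\bar z}(y_{\bar z})|\le C\varepsilon r^{1+\gamma}.\tag{15}$$
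This is immediate if $r>r_0/2$. Otherwise, (14) at radius $2r$ applies for both points in the ball $B_{r/4}(z+\frac r2e_n)\subset\Omega$. The graph of $\Lambda_z$ passes within $C\varepsilon r$ of the centre of this ball. Comparing the two pairs of inclusions gives $|\Lambda_z-\Lambda_{\bar z}|\le C\varepsilon r^{1+\gamma}$ on the disc of radius $r/8$ about $y_z+\frac r2e_n$. The difference is affine, so (15) follows.

In particular $|t_z-t_{\bar z}|\le C\varepsilon r$, so $r\le2|y_z-y_{\bar z}|$. Thus $z\mapsto y_z$ is injective, and (15) holds with $|y_z-y_{\bar z}|$ in place of $r$.

Whitney's extension theorem [St, Chapter VI, Theorem 4] states that affine functions with these bounds are the first-order Taylor polynomials, at the points $y_z$, of one function $u$ with $\|u\|_{C^{1,\gamma}(\mathbb R^{n-1})}\le C_0\varepsilon$. (The data extend by continuity to the closure of $\{y_z\}$.) So $\Sigma\cap B_{3/5}$ lies in the graph of $u$.

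Conversely, let $x\in\Omega\cap B_{1/2}$ lie strictly above the graph. Move from $x$ in the direction $e_n+\nu$. Within distance $C\varepsilon$ we reach $\{t>\varepsilon\}$, while staying in $\Omega\cap B_{3/5}$ and above the graph. This path avoids $\Sigma$, so $\mathbf 1_E=0$ near $x$. Likewise, using the direction $e_n-\nu$, we have $\mathbf 1_E=1$ below the graph. Hence every point of the graph in $\Omega\cap B_{1/2}$ belongs to $\Sigma$. This proves Theorem 1. $\blacksquare$

Step 3 also gives $|\nu(z)\cdot\nu_\Gamma(\pi(z))|\le|\nu(z)-\nu_i|\le C\varepsilon d(z)^\gamma$. So the graph meets $\partial\Omega$ orthogonally.

## Appendix. Domains that are arbitrary outside $B_1$

Without (W), a part of $\partial\Omega$ outside $B_1$ can determine the weight at points arbitrarily close to $e_n/2$.

**Proposition 7.** *Drop* (W) *from the hypotheses of Theorem 1.*

1. *The conclusion holds in $B_R$ for every $R<\frac12$, with $\varepsilon_0,C_0$ depending also on $R$.*
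2. *It holds in $B_{1/2}$ with the bound $C_0\varepsilon^\theta$, where $\theta=(\lambda_0-\gamma)/(1+\lambda_0)$.*
3. *For $n=3$, the bound $C_0\varepsilon$ in $B_{1/2}$ fails for every choice of constants and of $\gamma\in(0,1)$, even when $\varkappa=\vartheta=0$.*

*Proof of 1.* We have $d_\Omega(x)=d(x)$ whenever $0<d(x)<1-|x|$. This includes all of $\Omega\cap B_{1/2}$. Repeat Section 6 with the radii $\frac12<\frac35<\frac23$ replaced by $R<R'<\frac12$, and with $r_0$ small enough.

*Proof of 2.* If $d(z)\le\frac14$, then $d_\Omega=d_+$ in $B_{4r_0}(z)$, and nothing changes at $z$.

Otherwise $d_\Omega(z)\ge\frac14$. Then $E_{z,r}$ is $C(r+\vartheta r^\beta)$-minimal for $\rho\equiv1$, $q=0$. Run Steps 2 and 3 from the radius $r_*=\varepsilon^{1/(1+\lambda_0)}$, with $\nu_0=\nu$ and $\mu_0=C'r_*^{\lambda_0}$, using only case (I). At radius $r=\eta^kr_*$ we get $\mu_k=C'\varepsilon^\theta r^\gamma$. For large universal $C'$ this satisfies $C(r+\vartheta r^\beta)\le\mu_k^{N+1}$, as required.

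Thus (14) holds for $r\le r_*$, with $\varepsilon^\theta$ in place of $\varepsilon$. For $r>r_*$ it follows from the initial flatness, since $\varepsilon+\mu_0r\le C\varepsilon^\theta r^{1+\gamma}$. Step 4 is unchanged.

*Proof of 3.* We first solve a linear problem. For large $k$, put $s_0=\frac12+\frac1k$. On $(0,1]$ define
$$d_0(s)=\min(s,2s_0-s),\qquad b=\frac{a\,d_0'}{d_0},\qquad j=\frac a{d_0}\mathbf 1_{\{s>s_0\}}.$$
Let $f\in C^{1,1}[0,1]$ solve $f''+bf'-k^2f=-j$ with $f'(0)=f(1)=0$. The maximum principle gives $0\le f\le a/(2k)$.

The function $F(\xi)=k^2f(s_0+\xi/k)\ge0$ satisfies $F''+O(1/k)F'-F\le-a\mathbf 1_{\{\xi>0\}}$ on $[-3,3]$. Comparison with the solution having zero boundary values gives $F(-2)\ge c$.

Put $v=f(x_3)\cos kx_2$ and $\mathcal L=\Delta+b(x_3)\partial_3$, so that $\mathcal Lv=-j\cos kx_2$. Let $I\subset B_{1/2}$ be the segment $\{x_1=0,\ 0\le x_2\le\frac\pi{2k},\ x_3=\frac12-\frac1k\}$. Then
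$$\|v\|_\infty\le\frac a{2k},\qquad[\partial_2v]_{C^\gamma(I)}\ge ck^{\gamma-1}.\tag{16}$$

Now fix $k$, let $\tau\downarrow0$, and take the $0$-flat domain
$$\Omega=B_{10}\cap\{0<x_3<2s_0-\tau x_1\cos kx_2\}.$$
In $\Omega\cap B_1$, the function $d_\Omega$ is the minimum of $x_3$ and the distance from the upper surface. The latter equals $2s_0-x_3-\tau x_1\cos kx_2+O(\tau^2)$ in $C^1$. Extend $f$ by zero for $s>1$. By the direct method, there is a set $E$ minimizing $P(\cdot\,;B_2)$ among the subsets of $\Omega$ that agree with $\{x_1<\tau v\}$ outside $B_1$.

For constants $M,\delta>0$, let $\psi(x_3)\ge0$ solve
$$\mathcal L\psi=-\delta-2M\mathbf 1_{\{|x_3-s_0|<\delta\}},\qquad\psi'(0)=\psi(1)=0.$$
For fixed $M$, we have $\|\psi\|_{C^1}=O(\delta)$; take $\delta$ so small that this norm is at most $1$. Let $X^\pm$ be the normalized gradient of $x_1-\tau(v\pm\psi)$. In $\Omega\cap B_1$, away from a layer $|x_3-s_0|=O(\tau)$,
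$$\frac{\operatorname{div}(wX^\pm)}{\tau w}=-\mathcal L(v\pm\psi)-j\cos kx_2+O(\tau)=\mp\mathcal L\psi+O(\tau).$$
In the layer there is an additional error, bounded in terms of $a$ and $k$ only. Choose $M$ to be that bound. Then $\pm\operatorname{div}(wX^\pm)>0$ for small $\tau$.

For $W=E\cap B_1\cap\{x_1>\tau(v+\psi)\}$, minimality and the Gauss–Green formula give
$$0\ge P(E;B_2)-P(E\setminus W;B_2)\ge\int_W\operatorname{div}(wX^+).$$
So $W$ is null. The same argument with $X^-$ gives the lower barrier. Since $\delta$ is arbitrary, $|x_1-\tau v|=o(\tau)$ on $\Sigma\cap B_1$, and $\Sigma$ meets $B_{1/2}$.

The hypotheses thus hold with $\nu=e_1$ and $\varepsilon=a\tau/k$. The linear estimate would give functions $u/\tau$ converging to $v$ on $I$, with $C^{1,\gamma}$ norm at most $C_0a/k$. For large $k$ this contradicts (16). $\square$

## References

[CC] L. Caffarelli, A. Córdoba, *An elementary regularity theory of minimal surfaces*, Differential Integral Equations 6 (1993).

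[CRS] X. Cabré, X. Ros-Oton, J. Serra, *Sharp isoperimetric inequalities via the ABP method*, J. Eur. Math. Soc. 18 (2016).

[CSV] E. Cinti, J. Serra, E. Valdinoci, *Quantitative flatness results and BV-estimates for stable nonlocal minimal surfaces*, arXiv:1602.00540.

[DG] E. De Giorgi, *Frontiere orientate di misura minima*, Sem. Mat. Scuola Norm. Sup. Pisa, 1960–61.

[DGS] G. De Philippis, C. Gasparetto, F. Schulze, *A short proof of Allard's and Brakke's regularity theorems*, arXiv:2306.02490.

[DS] D. De Silva, O. Savin, *Quasi-Harnack inequality*, Amer. J. Math. 143 (2021).

[GPV] C. Gasparetto, F. Paiano, B. Velichkov, *Regularity for free boundary surfaces minimizing degenerate area functionals*, arXiv:2503.02535.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

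[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[STV] Y. Sire, S. Terracini, S. Vita, *Liouville type theorems and regularity of solutions to degenerate or singular problems, part I: even solutions*, Comm. Partial Differential Equations 46 (2021).

[T] I. Tamanini, *Boundaries of Caccioppoli sets with Hölder-continuous normal vector*, J. Reine Angew. Math. 334 (1982).
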